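\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Int{\operatorname{int}}
\newcommand\qmin{q_{\min}}
\newcommand\qmax{q_{\max}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[H\"older classification of normal surface singularities]{Optimal exponents in the H\"older classification of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two normal complex surface germs, with their inner metrics, are related by an $\alpha$-H\"older homeomorphism with $\beta$-H\"older inverse, provided $1/\alpha\beta$ is less than the smallest rate in the thin part of one of them. The answer is a formula in the rates at which loops shrink in the two links. The optimal exponents are attained, and the formula can fail at the endpoint of this range. The case $\alpha=\beta=1$ is the bilipschitz classification of Birbrair, Neumann and Pichon.

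For unrestricted exponents we give a condition on the links which determines the optimal value of $\log(1/\alpha\beta)$ within a factor of $3$, for every pair of germs.
\end{abstract}
\maketitle

\section{Introduction}

Measuring lengths of paths gives every complex analytic germ an inner metric, whose bilipschitz class is an analytic invariant. For normal surface germs these classes were determined by Birbrair, Neumann and Pichon \cite[Theorem 1.9]{BNP}. The rational numbers in their invariant have since been studied as the ``inner rates'' of \cite{BFP}, and Cherik \cite{Ch} has extended the classification to non-isolated singularities.

These results decide whether two germs have the same geometry. When they do not, one can ask how far apart they are, and a natural measure is the best H\"older exponent of a homeomorphism between them. H\"older equivalence of singularities has been studied by Fernandes, Sampaio and Silva \cite{FSS}, by Huynh, Nguyen, Nguyen and Vu \cite{HNNV}, and by Bernard and Rangachev \cite{BR}. They show that various Lipschitz invariants, such as the characteristic exponents of a plane branch, survive when the exponent is large enough. Our purpose is to compute the best exponents between surface germs whose bilipschitz geometries differ.

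\begin{definition}
Let $0<\alpha,\beta\le1$. An \emph{$(\alpha,\beta)$-homeomorphism} is a homeomorphism of germs $h\colon(X,0)\to(X',0)$ such that, for the inner metrics and some constant $K$,
$$d'(hx,hy)\le K\,d(x,y)^\alpha\quad\text{and}\quad d(x,y)\le K\,d'(hx,hy)^\beta.$$
\end{definition}

We do not assume that $h$ is subanalytic, or that it preserves orientation or the distance to the origin.

Throughout, $(X,0)$ and $(X',0)$ are normal complex surface germs, and primed symbols refer to $X'$. We recall the data of \cite{BNP}. The link $M$ of $X$ is cut by \emph{decomposition tori} into Seifert fibered \emph{pieces} $M_\nu$, each with a rational \emph{rate} $q_\nu\ge1$. We write $q$ for the function equal to $q_\nu$ inside $M_\nu$, and $M_{>s}$ for the union of the pieces of rate $>s$. The pieces of rate $1$ are \emph{thick}. The components $Z_i$ of $Z:=M_{>1}$ are the \emph{thin zones}. There is a fibration $\zeta\colon Z\to S^1$, and at distance $r$ from the origin its fibers in $M_\nu$ have size $r^{q_\nu}$. Let $\qmax(X)$ be the largest rate, and $\qmin(X)$ the smallest rate $>1$, with $\qmin(X)=\infty$ if $Z$ is empty.

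\begin{definition}[Fast loop]
A \emph{fast loop} is a loop $\gamma$ in $Z$ which is essential in $Z$ and lies in $\ker\zeta_*$. Its \emph{rate} $q(\gamma)$ is the largest $s$ such that $\gamma$ is freely homotopic in $Z$ into the union of the pieces of rate $\ge s$.
\end{definition}

This is a homotopical form of the fast loops of \cite{BFN} and \cite[Section 7]{BNP}.

\begin{definition}[Distortion]\label{def:adm}
A diffeomorphism $\phi\colon M\to M'$ is \emph{admissible} if it maps each thin zone $Z_i$ onto a component of $M'_{>s}$, for some $s\ge1$ depending on $i$, taking $\ker\zeta_*$ onto $\ker\zeta'_*$. Let $p$ be the largest rate of a piece of $M'$ outside $\phi(Z)$, and $p_i$ the largest rate of such a piece adjacent to $\phi(Z_i)$. With $\gamma$ running over the fast loops in $Z_i$, put
$$a_i=\max\Bigl\{1,\ \max_\gamma\frac{q(\gamma)}{q'(\phi\gamma)}\Bigr\},\qquad
b_i=\max\Bigl\{p_i,\ \max_\gamma\frac{q'(\phi\gamma)}{q(\gamma)}\Bigr\}.$$
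The \emph{distortion} of $\phi$ is the rational number $C(\phi)=\max\{p,\ \max_i a_ib_i\}$.
\end{definition}

\begin{theorem}[H\"older Classification]\label{th:main}
Let $0<\alpha,\beta\le 1$.
\begin{enumerate}
\item If there is an admissible $\phi$ with $\alpha\beta\le1/C(\phi)$, then there is an $(\alpha,\beta)$-homeomorphism $(X,0)\to(X',0)$.
\item If $\alpha\beta>1/\qmin(X)$, the converse holds.
\end{enumerate}
\end{theorem}

The equality $C(\phi)=1$ says that $\phi$ preserves the pieces, their rates and the foliation by fibers, up to isotopy. So for $\alpha=\beta=1$ this is the classification of \cite{BNP}. In general the optimal exponents are read off from ratios attached to loops, as the optimal Lipschitz constant between hyperbolic surfaces is in Thurston's work \cite{Th}.

The range in (2) depends on only one of the germs. The other is arbitrary, and its thick-thin decomposition may be quite different. The range cannot be enlarged: the special and general members of the Brian\c con--Speder family admit no admissible $\phi$, yet they are $(\alpha,\beta)$-homeomorphic exactly when $\alpha\beta\le 1/2=1/\qmin$ (Example \ref{ex:BS}).

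\begin{corollary}\label{cor:cone}
$(X,0)$ is $(\alpha,\beta)$-homeomorphic to the metric cone on its link if and only if $\alpha\beta\le1/\qmax(X)$.
\end{corollary}

\medskip\noindent{\bf Arbitrary exponents.}
For smaller exponents both germs may have thin pieces with no counterpart in the other. We then use the following relation between links.

\begin{definition}[Matching]\label{def:match}
Let $C\ge1$. A \emph{$C$-matching} consists of
\begin{itemize}
\item a diffeomorphism, by which we identify $M$ with $M'$;
\item a compact $3$-manifold $N\subset Z\cap Z'$ bounded by tori, possibly empty;
\item a function $a\colon M\to[1,C]$, locally constant off finitely many disjoint tori which avoid $N$ and the decomposition tori of both germs.
\end{itemize}
With $b=C/a$, we require the following.
\begin{enumerate}
\item[(M1)] The components of $\partial N$ and those decomposition tori of either germ which meet $N$ are pairwise disjoint or equal, and are incompressible in $Z$ and in $Z'$. On each component of $N$ we have $\ker\zeta_*=\ker\zeta'_*$.
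\item[(M2)] $q\le aq'$ and $q'\le bq$ on $N$.
\item[(M3)] $q\le a$ and $q'\le b$ outside $N$.
\end{enumerate}
\end{definition}

For instance, any diffeomorphism of the links gives a $C$-matching with $N$ empty and $C=\qmax(X)\qmax(X')$.

\begin{theorem}\label{th:all}
Let $0<\alpha,\beta\le1$ be arbitrary and put $C=1/\alpha\beta$.
\begin{enumerate}
\item If there is a $C$-matching, there is an $(\alpha,\beta)$-homeomorphism.
\item If there is an $(\alpha,\beta)$-homeomorphism, there is a $C^3$-matching. If moreover $C<\qmin(X)$, there is a $C$-matching.
\end{enumerate}
\end{theorem}

When $C$ is at least $\qmin$ for both germs we do not determine the exact optimum in general, and we do not know whether the cube can be improved.

We take from \cite{BNP} the bilipschitz model of a germ, recalled in Section \ref{sec:model}. The homeomorphisms are constructed in Section \ref{sec:construction}. The converse statements meet two difficulties. First, a H\"older map can change the distance to the origin by a power which varies from point to point. Section \ref{sec:loops} controls this using fast loops. Second, a homeomorphism of germs does not induce one of links. Section \ref{sec:links} produces one, using the methods of Stallings and Waldhausen. The proofs are completed in Sections \ref{sec:invariance} and \ref{sec:all}, and Section \ref{sec:examples} contains examples.

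\section{The bilipschitz model}\label{sec:model}

We write $A\lesssim B$ if $A/B$ is bounded near the origin, and $A\asymp B$ if also $B\lesssim A$. Homotopies of loops are free.

Thicken each decomposition torus to a \emph{collar} $T^2\times[0,1]$ with coordinates $(\theta,\psi,u)$, in which $\zeta$ is a power of $e^{i\theta}$. Extend $q$ over the collars, affinely in $u$. In this picture $Z$ is the closure of $\{q>1\}$, and $\{q\ge s\}$ is a copy of $M_{>s}$ when $s>1$ is not a rate. We return to the picture of the Introduction by collapsing the collars.

Let $g_0$ be a Riemannian metric on $M$, and $\omega$ a $1$-form on $M$ extending $d\arg\zeta$. On $M\times[1,\infty)$, with last coordinate $t$, put
\begin{equation}\label{eq:metric}
r=e^{-t},\qquad w=r^q,\qquad g=dr^2+r^2\omega^2+dw^2+w^2g_0 .
\end{equation}
On a piece, $g$ is equivalent to the metric of \cite[Definition 11.2 or 11.3]{BNP}. On a collar, $g$ is equivalent to the euclidean metric in the coordinates $(re^{i\theta},we^{i\psi})$, and hence to the metric of \cite[Definition 11.1]{BNP}. We use the following results of \cite{BNP}.

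\begin{enumerate}
\item[(P1)] $(X,0)$ is bilipschitz homeomorphic to the completion of \eqref{eq:metric} at $r=0$. Here $\zeta$ may be replaced by any homotopic fibration transverse to the decomposition tori (Theorem 1.9 and Corollary 13.4).
\item[(P2)] The fibers of a thin piece have no disk components. If their components are annuli, all adjacent pieces have smaller rate (Lemma 13.2, its proof, and the amalgamation which follows it). Such a piece is a twisted $I$-bundle over the Klein bottle or is $T^2\times I$. In the latter case it is called \emph{special annular}.
\item[(P3)] If the special annular pieces are ignored, the decomposition of $Z$ is its JSJ decomposition (Lemma 13.3).
\item[(P4)] The circles in which the fibers meet the decomposition tori are essential in $M$ (Theorem 7.5 and Proposition 7.7).
\end{enumerate}
We also use that $M$ is irreducible \cite[Theorem 1]{N}, and that homeomorphic normal surface germs have homeomorphic links \cite[Theorem B]{FP}.

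From now on $X$ means its model. For $A\subset M$ we denote by $\widehat A$ the germ of $A\times[1,\infty)$ at the origin. The map $z=r\zeta$ fibers $\widehat Z$ over a punctured disk. A \emph{leaf of level $s$} is a component of the intersection of a fiber of $z$ with $\{q\ge s\}$. For $1<s\le q(x)$ the \emph{box} $B(x,s)$ is the component through $x$ of
$$\{q\ge s,\ |z-z(x)|\le r(x)^s\}.$$
Leaves and boxes of level $s$ have diameter $\lesssim r^s$. For $s$ bounded away from $1$ and $x$ near $0$, the box is the product of a disk and a leaf.

\begin{lemma}\label{le:leaves}
Let $F$ be a fiber and $s>1$.
\begin{enumerate}
\item Leaves are $\pi_1$-injective in $Z$. Two essential loops in $F\cap\{q\ge s\}$ which are homotopic in $F$ are homotopic in $F\cap\{q\ge s\}$. In particular, the leaves in $F$ which carry a given essential homotopy class are nested.
\item Two fast loops in $\{q\ge s\}$ which are homotopic in $Z$ are homotopic in $\{q\ge s\}$. An essential loop $\gamma$ in $F$ is homotopic in $F$ into $\{q\ge q(\gamma)\}$.
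\end{enumerate}
\end{lemma}
\begin{proof}
By (P2) the circles which bound $F\cap\{q\ge s\}$ are essential in $F$, and no complementary component is an annulus bounded by two of them. This gives injectivity. Make a homotopy between the two loops transverse to these circles and remove the inessential curves of intersection. Each remaining annulus which maps to a complementary component can then be pushed into the boundary of that component. This proves (1). The pullback of $Z$ to the universal cover of $S^1$ is $F\times\R$, compatibly with $q$, so (2) follows.
\end{proof}

\begin{remark}\label{rem:rates}
A loop can be homotoped out of a subsurface of $F$ only if it is peripheral, and then only across annuli. So (P2) gives the following. An essential loop in the fiber of a piece has the rate of that piece if it is non-peripheral, or if that fiber consists of annuli. A fiber circle on a decomposition torus has the larger of the two adjacent rates.
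\end{remark}

\begin{lemma}\label{le:balls}
Let $1<s_0<s$. For $x$ near $0$, the ball of radius $r(x)^s$ about $x$ lies either in a contractible set of diameter $\le r(x)^{s_0}$, or in the box $B(x,s_0)$. The latter holds if $q(x)\ge s$.
\end{lemma}
\begin{proof}
Balls of radius a small multiple of $w(x)$ about $x$ have uniformly bilipschitz euclidean charts. On a collar we have given the chart. On a piece, enlarged by the parts of the adjacent collars where $\frac12\le w/r^{q_\nu}\le2$, the metric is equivalent to a cone or to $dr^2+r^2d\theta^2+r^{2q_\nu}g_F$, with $g_F$ a metric on a fixed compact surface.

Choose $s_0<s_1<s$. If $q(x)\le s_1$, the radius is $o(w(x))$, and the chart gives the first alternative. If $q(x)>s_1$, then $w\le2r(x)^{s_1}$ on the ball, since $|dw|\le1$. As $|dr|$ and $|dz|$ are bounded, the second alternative holds.
\end{proof}

The next lemma turns derivative bounds into H\"older bounds. It is the analog of the path condition of Gehring and Martio \cite{GM}.

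\begin{lemma}\label{le:paths}
Let $0<\alpha\le1$. Any two points $x,y$ near $0$ are joined by a path along which $\int w^{\alpha-1}\,ds\lesssim d(x,y)^\alpha$.
\end{lemma}
\begin{proof}
Call this integral the cost, and put $d=d(x,y)$. Two points of a leaf of level $s\ge1$ are joined at cost $\lesssim r^{\alpha s}$. Indeed, we need only boundedly many arcs of length $\lesssim w$ on which $w$ is constant, and arcs across collars on which $ds\asymp|dw|$. By first moving to a thick piece, where $w=r$, we can thus join any point to $0$ at cost $\lesssim r^\alpha$. So we may assume $Kd<r(x)$, where $K=3\cdot2^{\qmax}$.

If $d\le w(x)/2$, a shortest path will do. Otherwise $w\le3d$ on a shortest path. That path then lies in $\{q\ge s\}$, where $s>1$ is defined by $r(x)^s=Kd$. Go from $x$ to a boundary point of its leaf of level $s$. Then follow a lift to $\{q=s\}$ of the $z$-projection of the shortest path. The lift can be chosen of length $\lesssim d$, and $w\asymp d$ on it. It ends in the leaf of $y$, in which we go to $y$.
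\end{proof}

\section{Construction of the homeomorphisms}\label{sec:construction}

\begin{proof}[Proof of Theorem \ref{th:all}\,(1)]
Thicken all the tori of Definition \ref{def:match} to thin collars. Let $N^+$ be the union of $N$ and the collars of its boundary. Two distinct collars can meet only outside $N^+$, and $a$ is constant on both when they do. The inequalities (M3) imply those of (M2), so the latter hold at both ends of every collar in $N^+$.

We first align the fibrations. The tori of (M1) are incompressible, so we may take $\zeta$ and $\zeta'$ transverse to them (see \cite[Remark 11.4]{BNP}). On a component of $N^+$ we have $c\,\omega=\omega'+df$ for a constant $c\ne0$ and a function $f$. Cohomologous nonsingular closed $1$-forms on a torus are isotopic. So we can cut $f$ off just outside $N^+$, keeping $\omega'+df$ nonsingular on $Z'$. By (P1) we may replace $\zeta'$ by $e^{if}\zeta'$. Thus $\omega'$ is a constant multiple of $\omega$ on each component of $N^+$.

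Interpolating exponents affinely across the collars would lose a logarithmic factor, so we use another interpolation. On a collar put
$$\sigma(u,t)=\frac{u}{1-2u+1/t}\quad(u\le\tfrac12),\qquad
\sigma(u,t)=t-\sigma(1-u,t)\quad(u\ge\tfrac12),$$
and $\delta=\min(\sigma,t-\sigma)$. Then $\sigma$ increases from $0$ to $t$, and
\begin{equation}\label{eq:sigma}
\partial_u\sigma=\frac{(1+2\delta)^2}{1+1/t},\qquad 0\le\partial_t\sigma\le1 .
\end{equation}
Let $f$ be a step function on $M$ which jumps across a disjoint family of our tori. Define $[f]$ on $M\times[1,\infty)$ to be $\exp(-f_0(t-\sigma)-f_1\sigma)$ on the collar of a jump from $f_0$ to $f_1$, and $e^{-ft}$ elsewhere. Using the step functions $q$ and $q'$, put
$$r=[1],\qquad w=[q],\qquad r'=[\alpha a],\qquad w'=[\alpha aq'],$$
$$g=dr^2+r^2\omega^2+dw^2+w^2g_0,\qquad g'=dr'^2+r'^2\omega'^2+dw'^2+w'^2g_0 .$$

These are models of $X$ and $X'$. On a collar where $q$ jumps, replacing $u$ by $\sigma/t$ turns $w$ into the function of \eqref{eq:metric}. The term $w^2du^2$ is dominated by $dw^2+dr^2$ in both coordinates, by \eqref{eq:sigma}. For $g'$ the same argument applies with $t'=-\log r'$ as radial coordinate. This is a coordinate because $\partial_tt'\asymp1$, and $a$ and $q'$ never jump on the same collar.

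We claim that the identity is an $(\alpha,\beta)$-homeomorphism from $g$ to $g'$. By Lemma \ref{le:paths} it suffices to show, for tangent vectors $v$, that
\begin{equation}\label{eq:goal}
|v|_g=w\ \Rightarrow\ |v|_{g'}\lesssim w^\alpha,\qquad
|v|_{g'}=w'\ \Rightarrow\ |v|_g\lesssim w'^\beta .
\end{equation}
In both cases $|v|_{g_0}\le1$, and on a collar $|dt(v)|+|d\sigma(v)|\lesssim(1+\delta)^2$. If $f\ge k$ at both ends of a collar, then $[f-k]$ is either identically $1$ or at most $e^{-\epsilon\delta}$ with $\epsilon>0$. So $d[f-k](v)$ is bounded, and
\begin{equation}\label{eq:monomial}
|d[f](v)|\lesssim[k]\,\bigl(1+|d\log[k](v)|\bigr).
\end{equation}
Off the collars this estimate is trivial.

Suppose $|v|_g=w$. Then $|dt(v)|$ and $|\omega(v)|$ are at most $w/r$, and $|d\log w(v)|\le1$. On $N^+$ we have $r'=r^{\alpha a}$ with $a\geq 1$ locally constant, so
$$|dr'(v)|+r'|\omega'(v)|\lesssim r^{\alpha-1}w\le w^\alpha .$$
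Also $w'\le w^\alpha$ by (M2), and $|dw'(v)|\lesssim w^\alpha$ by \eqref{eq:monomial} with $[k]=w^\alpha$.

Outside $N^+$ we have $w'\le r'\le w^\alpha$ by (M3), so only $dr'(v)$ and $dw'(v)$ need bounding. On a collar where $a$ jumps, use \eqref{eq:monomial} with $[k]=w^\alpha$. Elsewhere $|dr'(v)|\lesssim r'$, and \eqref{eq:monomial} with $[k]=r'$ gives $|dw'(v)|\lesssim r'$.

This proves the first half of \eqref{eq:goal}. The second follows by exchanging the germs, since $w'^\beta=[q'/b]$, and $r=r'^{\beta b}$ wherever $a$ is locally constant.
\end{proof}

Theorem \ref{th:main}\,(1) now follows from the next lemma.

\begin{lemma}\label{le:admissible}
An admissible $\phi$ gives a $C$-matching for every $C\ge C(\phi)$.
\end{lemma}
\begin{proof}
By (P3) and the uniqueness of the JSJ decomposition \cite{NS}, we may isotope $\phi$, keeping $\phi(Z_i)$ fixed, so that it respects the pieces which are not special annular, up to collars. At a JSJ torus or a boundary torus of $Z_i$, with fiber circle $c$, each germ has at most one special annular piece. If both have one, make them coincide. If only one has, place it as a collar in the adjacent piece of larger rate of the other germ.

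By Remark \ref{rem:rates}, every pair of values of $(q,q')$ on $Z_i$ is now of the form $(q(\gamma),q'(\phi\gamma))$, with $\gamma=c$ on the special annular pieces. Take $N=Z$. Let $a=a_i$ on a small regular neighborhood of $Z_i$, and $a=1$ elsewhere. Then (M1) holds, and (M2) and (M3) follow from $p_i\le b_i\le C/a_i$ and $p\le C$.
\end{proof}

\section{Fast loops}\label{sec:loops}

Let $h$ be an $(\alpha,\beta)$-homeomorphism and $C=1/\alpha\beta$. We identify the two germs by $h$, and define
$$a(x)=\frac{t'(x)}{\alpha\,t(x)},\qquad b(x)=\frac{t(x)}{\beta\,t'(x)}=\frac C{a(x)} .$$
Since $r'\lesssim r^\alpha$ and $r\lesssim r'^\beta$, all limit values of these functions at the origin lie in $[1,C]$.

Let $x_n\to0$ with $a(x_n)\to a$ and $b(x_n)\to b$. We say that sets $K_n\ni x_n$ have \emph{order $s$} in $X$ if their diameters are at most $r(x_n)^{s-o(1)}$. By the H\"older conditions, order $s$ in $X$ implies order $s/a$ in $X'$, and order $s$ in $X'$ implies order $s/b$ in $X$. If the order exceeds $1$ in both germs, then $a(\cdot)$ and $b(\cdot)$ converge uniformly on $K_n$, so the choice of $x_n$ in $K_n$ does not matter.

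Fix $s_*>C$ such that neither germ has a rate in $(C,s_*]$, and fix $1<\kappa<s_*/C$. Put
$$N=\{q\ge s_*\}\subset M,\qquad N'=\{q'\ge s_*\}\subset M' .$$
For $x\in\widehat N$, let $L(x)$ be the leaf of level $s_*$ through $x$.

\begin{lemma}\label{le:box}
For $x\in\widehat N$ near $0$, the box $B'(x):=B'(x,\kappa b(x))$ of $X'$ is defined and contains $L(x)$. Its diameter in $X$ is $\lesssim r(x)^\kappa$, and it lies in $\widehat Z$.
\end{lemma}
\begin{proof}
It suffices to consider a sequence $x_n\in\widehat N$ as above. The leaf $L(x_n)$ has order $s_*$ in $X$ and $s_*/a>\kappa b$ in $X'$. Let $\gamma_n\subset L(x_n)$ be an essential loop in a leaf of level $s\ge s_*$. We claim that
\begin{equation}\label{eq:level}
q'\ge s/a-o(1)\quad\text{on }\gamma_n .
\end{equation}
Let $b<s_0<s/a$. The loop has order $s/a$ in $X'$. By Lemma \ref{le:balls} it lies in a box of $X'$ of level $s_0$, or in a contractible set of order $s_0$ in $X'$. Such a set has order $s_0/b>1$ in $X$, so it lies in $\widehat Z$ by Lemma \ref{le:balls}. This is impossible, as $\gamma_n$ is essential in $Z$. The claim follows.

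Taking $s=s_*$ and $\gamma_n$ through $x_n$, we get $q'(x_n)\ge s_*/a-o(1)$. Lemma \ref{le:balls} now gives $L(x_n)\subset B'(x_n)$ for large $n$. Finally, the diameter of $B'(x)$ in $X$ is $\lesssim r'(x)^{\beta\kappa b(x)}=r(x)^\kappa$, so $B'(x)\subset\widehat Z$ by the same lemma.
\end{proof}

In particular, $\widehat N$ lies in the interior of $\widehat{Z'}$. So $h$ induces a map $j\colon N\to Z'$, well defined up to homotopy. Similarly $h^{-1}$ induces $j'\colon N'\to Z$. By Lemma \ref{le:leaves}\,(2), these maps act on homotopy classes of fast loops of rate $>C$.

\begin{lemma}\label{le:rates}
Let $\gamma$ be a fast loop in a component $N_i$ of $N$. Let $(a,b)$ be any limit value at $0$ of $(a(x),b(x))$ on $\widehat{N_i}$. Then $j\gamma$ is a fast loop, and
$$q(\gamma)\le a\,q'(j\gamma),\qquad q'(j\gamma)\le b\,q(\gamma).$$
If $q'(j\gamma)>C$, then $j'j\gamma$ is homotopic to $\gamma$ in $Z$.
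\end{lemma}
\begin{proof}
Take $x_n\in\widehat{N_i}$ realizing $(a,b)$. Represent $\gamma$ by loops $\gamma_n\subset L(x_n)$ in leaves of level $q(\gamma)$. Since $B'(x_n)\subset\widehat Z$, the loop $\gamma_n$ is essential in this box. Thus $j\gamma$ is a fast loop, and \eqref{eq:level} gives the first inequality.

By Lemma \ref{le:leaves}, $\gamma_n$ is homotopic in $B'(x_n)$ to a loop $\gamma'_n$ in a leaf of $X'$ of level $q'(j\gamma)$. This homotopy takes place in $\widehat Z$, which proves the last assertion. In $X$ the loop $\gamma'_n$ has order $q'(j\gamma)/b>1$, and it is at distance $\lesssim r(x_n)^\kappa$ from $x_n$. A contractible set of order $>1$ containing it would therefore lie in $\widehat Z$, which is impossible. By Lemma \ref{le:balls} we get $q\ge q'(j\gamma)/b-o(1)$ on $\gamma'_n$. This is the second inequality.
\end{proof}

We still have to show that $h$ does not collapse the direction transverse to the fibers. Let $\Omega$ be the set of pairs consisting of a value of $z'$ and a homotopy class of essential loops in the fiber over it. This is a covering space of a punctured disk. Its components correspond to the homotopy classes of fast loops of $X'$.

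Let $T$ be a boundary torus of $N$, with its fiber circles coherently oriented. For $x\in\widehat T$, the fiber circle $c_x$ through $x$ lies in $B'(x)$, so it determines a homotopy class in the fiber over $z'(x)$. This gives a continuous lift
$$\Phi_T\colon\widehat T\to\Omega_T$$
of $z'$, where $\Omega_T$ is a component of $\Omega$. For two such tori, Lemma \ref{le:leaves}\,(1) shows that
\begin{equation}\label{eq:nested}
\Phi_{T_1}(x)=\Phi_{T_2}(y)\quad\Longrightarrow\quad B'(x)\subset B'(y)\ \text{ or }\ B'(y)\subset B'(x).
\end{equation}

\begin{lemma}\label{le:onto}
The map $\zeta'\circ j$ is not null-homotopic on $T$. The image of $\Phi_T$ contains all points of $\Omega_T$ with $|z'|$ small.
\end{lemma}
\begin{proof}
Suppose it is null-homotopic. Then $\log z'$ has a continuous branch $\ell$ on $T\times[t_0,\infty)$. The map $\ell$ to $\C$ is proper, and $\Phi_T$ factors through it. For $t_0$ large, \eqref{eq:nested} and Lemma \ref{le:box} show that $\ell(x)=\ell(y)$ implies $|\zeta(x)-\zeta(y)|<\frac12$.

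By properness, each value $\ell(x)$ has a neighborhood on whose preimage $|\zeta-\zeta(x)|<1$. A partition of unity then gives an open set $O\subset\C$ containing the image of $\ell$, and a continuous $\xi\colon O\to\C^*$ with $|\xi\circ\ell-\zeta|<1$.

Let $\tau$ be a loop in $T$ on which $\zeta$ has nonzero degree. The loops $\ell(\tau\times\{t\})$ are homotopic in $O$, and their real parts tend uniformly to $-\infty$. So they have winding number $0$ about every point outside $O$, and are therefore null-homologous in $O$. But $\xi$ has nonzero degree on them. This contradiction proves the first assertion.

It follows that $\Omega_T$ is a finite cover of the punctured disk, and that the loops $\Phi_T(\tau\times\{t\})$ are essential in it. As $t\to\infty$ they shrink to the puncture, so they pass through every point near it.
\end{proof}

\begin{corollary}\label{cor:injective}
On each component of $N$, the map $j_*$ is injective on $\pi_1$ and $\ker(\zeta'j)_*=\ker\zeta_*$. Two oriented fiber circles in $\partial N$ whose images are homotopic in $Z'$ are homotopic in $N$.
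\end{corollary}
\begin{proof}
By Lemma \ref{le:rates}, $j_*$ embeds $\ker\zeta_*$ in $\ker\zeta'_*$. So $(\zeta'j)_*$ is a multiple of $\zeta_*$, and it is nonzero by Lemma \ref{le:onto}. This proves the first sentence.

In the second, the two tori have $\Omega_{T_1}=\Omega_{T_2}$. So there are $x,y$ near $0$ with $\Phi_{T_1}(x)=\Phi_{T_2}(y)$. Then $c_x$ and $c_y$ are homotopic in the larger of $B'(x)$ and $B'(y)$, hence in $Z$. Now apply Lemma \ref{le:leaves}\,(2).
\end{proof}

\section{From germs to links}\label{sec:links}

This section is purely topological. We use two theorems on compact orientable irreducible $3$-manifolds with nonempty toral boundary. First, their fundamental groups are residually finite \cite{H2}, so surjective endomorphisms of these groups are injective. Second, a map between two such manifolds which is an isomorphism on $\pi_1$ and a homeomorphism on the boundary is homotopic to a homeomorphism, relative to the boundary (\cite{W}, \cite[Theorem 13.6]{H1}).

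\begin{proposition}\label{prop:straight}
Let $h\colon(X,0)\to(X',0)$ be any homeomorphism. Let $N\subset M$ be any compact $3$-manifold with nonempty toral boundary such that $h(\widehat N)$ lies in the interior of $\widehat{Z'}$, and let $j\colon N\to Z'$ be the induced map. Suppose that for each boundary torus $T$ the map $j_*$ is injective on $\pi_1T$, and that $T$ contains a loop which is essential in $M$.

Then there is a diffeomorphism $\phi\colon M\to M'$ such that $\phi(N)\subset\Int Z'$ and $\phi|_N$ is homotopic to $j$ in $Z'$.
\end{proposition}
\begin{proof}
Identify the germs by $h$. Choose $t_0$ large and then $t_1,\dots,t_4$ so that each of the following sets lies in the interior of the preceding one:
$$M\times[t_0,\infty),\quad Y:=M'\times(t_1,\infty),\quad M\times[t_2,\infty),\quad M'\times[t_3,\infty),\quad M\times[t_4,\infty).$$
Let $\pi\colon Y\to M$ and $\pi'\colon Y\to M'$ be the projections. The set $H=\pi^{-1}(\partial N)$ is a closed two-sided hypersurface in $Y$. It lies over $\Int Z'$, and
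\begin{equation}\label{eq:H}
\pi'|_H\ \text{ is homotopic in $Z'$ to }\ j\circ\pi|_H .
\end{equation}
For each boundary torus $T$, let $H_T$ be the component of $H$ containing $T\times[t_2,\infty)$. No other components meet $M'\times[t_3,\infty)$. Transversality to $H$ will refer to the smooth structure of $M\times\R$.

\smallskip\noindent\emph{Step 1: a tree.}
Let $W$ be a component of $Z'$, with group $G$ and universal cover $\widetilde W$. The preimage $\widetilde H$ of $H$ cuts the simply connected space $\widetilde W\times(t_1,\infty)$ into closed regions $E_v$. These are the vertices of a tree on which $G$ acts. Let $\mathcal T$ be the subtree met by $\widetilde W\times[t_3,\infty)$. It has one orbit of edges $e$ for each $T$ with $j(T)\subset W$. By \eqref{eq:H}, the stabilizer $G_e$ is a conjugate of $j_*\pi_1T\cong\Z^2$. Each component of $\partial\widetilde W$ determines a vertex of $\mathcal T$.

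\smallskip\noindent\emph{Step 2: tori dual to the tree.}
Consider equivariant maps $\rho\colon\widetilde W\to\mathcal T$ which send each boundary component to its vertex and are transverse to the midpoints $m_e$ of the edges. The preimage of the midpoints covers a closed two-sided surface $S\subset\Int W$. By Stallings' compression argument (see \cite[Section 2]{Sh}) we can make $S$ incompressible and without spheres. Its components are then tori, since their groups embed in the groups $G_e$. Choose such a $\rho$ for which $S$ has the fewest components. We claim that $\rho$ induces an isomorphism from the dual tree of $\widetilde S$ to $\mathcal T$.

If this map is not injective, some region $\widetilde Q$ of $\widetilde W$ has two boundary planes over the same edge $e$. Their stabilizers have finite index in $G_e$, so they meet in a group $A\cong\Z^2$. The manifold $\widetilde Q/A$ is aspherical and has two boundary tori which each generate its second homology. Hence it is compact and has no other boundary. So the stabilizer of $\widetilde Q$ permutes these two planes and fixes $e$. The corresponding region $Q\subset W$ thus has group $\Z^2$, and is $T^2\times I$ \cite[Theorem 10.6]{H1}. Pushing $\rho|_{\widetilde Q}$ across $m_e$, equivariantly, removes both its boundary tori from $S$. This contradicts minimality.

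For surjectivity, note that any two choices of $\rho$ are equivariantly homotopic relative to the boundary. So the class of $\rho^{-1}(m_e)/G_e$ in $H_2(\widetilde W/G_e)\cong H_2(T)$ does not depend on $\rho$. Compute it using the slice $M'\times\{t_3\}\to Y$, perturbed to be transverse to $H$. By \eqref{eq:H} it is $[T]$ times the degree of $\pi$ on this slice. That degree is $\pm1$, so $\rho^{-1}(m_e)$ is never empty. This proves the claim.

Do this for every $W$. We obtain disjoint tori $S_T\subset\Int Z'$, one for each $T$. Choose diffeomorphisms $\phi_T\colon T\to S_T$ compatible with the identifications of both groups with $G_e$. Let $\widetilde Q_v\subset\widetilde W$ be the region over the vertex $v$. It is contractible.

\smallskip\noindent\emph{Step 3: maps between the complementary regions.}
Let $R$ be the closure of a component of $M\setminus\partial N$. Let $R'\subset M'$ be the union of the images of those $\widetilde Q_v$ with $\pi(E_v)\subset R$, and of those components $U$ of $M'\setminus Z'$ with $\pi(U\times(t_1,\infty))\subset R$. The manifolds $R'$ decompose $M'$, and $\partial R'$ consists of the $S_T$ with $T\subset\partial R$. None of the tori $T$ or $S_T$ lies in a ball, since each contains an essential loop of its link. As the links are irreducible, so are $R$ and $R'$. In particular $R$ is aspherical.

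We construct $f\colon R\to R'$ extending the $\phi_T$. Start from the map $f_0\colon M\to M'$ given by $\pi'$ on $M\times\{t_4\}$, perturbed to be transverse to $\partial Z'$. Keep it outside $f_0^{-1}(Z')$. Let $\widetilde K$ be the induced $G$-cover of $R\cap f_0^{-1}(W)$. Each component of $\widetilde K$ maps into one $E_v$ with $v\in\mathcal T$. By Step 2, the lifts of $f_0$ on $f_0^{-1}(\partial W)$ and of the $\phi_T$ on $\partial R$ send the boundary of this component into $\widetilde Q_v$. Since $\widetilde Q_v$ is contractible, they extend equivariantly over the component. This defines $f$.

If $R\subset N$, then $R'\subset\Int Z'$. In this case $f$ is homotopic to $f_0|_R$, and hence to $j$, in $Z'$, because $\widetilde W$ is contractible. In all cases $R'$ is connected, since $f(R)$ contains its whole boundary.

Next we construct $f'\colon R'\to R$ extending the $\phi_T^{-1}$. Outside $\Int Z'$ use $\pi$ on the slice $t'=t_3$. Suppose $\pi(E_v)\subset R$. A loop in $E_v$ bounds a singular disk in $\widetilde W\times(t_1,\infty)$, which we make transverse to $\widetilde H$. By \eqref{eq:H} and the injectivity of $j_*$ on the tori, $\pi$ maps the outermost curves of intersection to null-homotopic loops in $\partial R$. So $\pi$ maps our loop to a null-homotopic loop in $R$.

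Thus $\pi$ lifts to a map from $E_v$ to the universal cover of $R$, equivariant for a homomorphism $G_v\to\pi_1R$. On the adjacent edge groups this homomorphism inverts $j_*$. The prescribed maps on $\partial\widetilde Q_v$ therefore lift equivariantly for it. They extend over $\widetilde Q_v$ since $R$ is aspherical. This defines $f'$.

\smallskip\noindent\emph{Step 4: conclusion.}
The maps $f$ and $f'$ are homeomorphisms on the boundary. So they have degree $\pm1$ and are surjective on $\pi_1$. The surjective endomorphism $(f'f)_*$ is injective, so $f_*$ is an isomorphism. Hence $f$ is homotopic to a homeomorphism, relative to the boundary. These homeomorphisms fit together, and we smooth the result by a small isotopy to get $\phi$.
\end{proof}

\section{H\"older invariance of the data}\label{sec:invariance}

We prove Theorem \ref{th:main}\,(2), keeping the notation of Section \ref{sec:loops}. Assume $C<\qmin(X)$. Then each component $N_i$ of $N$ is a thin zone $Z_i$ with a boundary collar removed, and every fast loop of $X$ has rate $>C$.

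If $Z$ is empty, Lemma \ref{le:box} applied to $h^{-1}$ shows that $N'$ is empty, that is, $\qmax(X')\le C$. The links are diffeomorphic, and any diffeomorphism $\phi$ is admissible with $C(\phi)\le C$. This argument and Section \ref{sec:construction} use only the models, so they apply to a metric cone. This also proves Corollary \ref{cor:cone}.

Now suppose $Z$ is nonempty, and fix $i$. Choose a boundary torus $T$ of $N_i$, with fiber circle $c$. Put
$$\bar b_i=\limsup_{x\in\widehat T,\ x\to0}b(x),\qquad \bar a_i=C/\bar b_i ,$$
and take $x_n\to0$ in $\widehat T$ with $b(x_n)\to\bar b_i$. Choose $s_i$ with $\bar b_i<s_i<\kappa\bar b_i$ such that $X'$ has no rate in $(\bar b_i,s_i]$.

By Lemma \ref{le:rates} we have $q'(jc)>s_i$. By Lemma \ref{le:leaves}, exactly one component $V_i$ of $\{q'\ge s_i\}$ carries the class of $jc$. For large $n$,
\begin{equation}\label{eq:inside}
L(x_n)\subset B'(x_n)\subset\widehat{V_i}.
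\end{equation}

\begin{lemma}\label{le:V}
The germ $\widehat{V_i}$ lies in the interior of $\widehat{Z_i}$. The induced map $k\colon V_i\to Z_i$ is surjective on $\pi_1$ and satisfies $\ker(\zeta k)_*=\ker\zeta'_*$. It is injective on the group of each boundary torus.
\end{lemma}
\begin{proof}
For $x\in\widehat T$, let $\Lambda(x)$ be the leaf of $X'$ of level $s_i$ over $z'(x)$ which carries the class $\Phi_T(x)$. By Lemma \ref{le:onto}, every leaf of level $s_i$ in $\widehat{V_i}$ near $0$ is of this form. By Lemma \ref{le:leaves}\,(1), $\Lambda(x)$ meets $B'(x)$. Its diameter in $X$ is $\lesssim r(x)^{s_i/b(x)}$. Since $s_i>\bar b_i$, there is $\epsilon>0$ with
\begin{equation}\label{eq:close}
d(x,y)\le r(x)^{1+\epsilon}\quad\text{for all $x\in\widehat T$ near $0$ and all }y\in\Lambda(x).
\end{equation}
This proves the first assertion, by Lemma \ref{le:balls}. It also shows that $\zeta$ is null-homotopic on these leaves, so $(\zeta k)_*$ is a multiple of $\zeta'_*$.

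Take $x_n$ as base point, with $n$ large. By \eqref{eq:inside}, the image of $k_*$ contains $\pi_1L(x_n)=\ker\zeta_*$. Choose a path $\tau$ in $T\times\{t(x_n)\}$ from $x_n$ to a point of $L(x_n)$ which goes once around the circle of leaves of $N_i$. When closed up in $L(x_n)$, it gives a loop whose $\zeta$-degree generates $\zeta_*\pi_1Z_i$.

Both endpoints $y$ of $\tau$ satisfy $\kappa b(y)>s_i$, so $y\in\Lambda(y)$. As leaves are connected, there is a path $\tau'$ with the same endpoints and with $\tau'(u)\in\Lambda(\tau(u))$ for all $u$. Closing it up in $L(x_n)$ gives a loop in $\widehat{V_i}$, which has the same $\zeta$-degree by \eqref{eq:close}. So $k_*$ is surjective, and the multiple above is nonzero.

Finally, let $T'$ be a boundary torus of $V_i$. The kernel of $k_*$ on $\pi_1T'$ lies in $\ker\zeta'_*$, which is generated by the fiber circle of $T'$. This circle is essential in $M'$ by (P4), so its image in $\pi_1Z_i$ is nontrivial. As $\pi_1Z_i$ is torsion free, the kernel is trivial.
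\end{proof}

The $V_i$ are disjoint, since the $Z_i$ are. Apply Proposition \ref{prop:straight} to $h^{-1}$ and $\bigcup V_i$. We get a diffeomorphism $M'\to M$ which embeds each $V_i$ in $\Int Z_i$ by a map homotopic to $k$.

The image of $V_i$ has incompressible boundary in $Z_i$ and carries $\pi_1Z_i$. By van Kampen's theorem, each complementary component meets it in a single torus, which carries the group of that component. So these components are collars $T^2\times I$. After an isotopy the inverse diffeomorphism $\phi$ satisfies $\phi(Z_i)=V_i$. Since $V_i$ is a copy of a component of $M'_{>\bar b_i}$, the map $\phi$ is admissible and $p_i\le\bar b_i$.

A fast loop $\gamma$ in $Z_i$ can be represented in $L(x_n)$. By \eqref{eq:inside} it is then a loop in $V_i$ which represents $j\gamma$ and which $k$ sends to $\gamma$. So $\phi\gamma$ is homotopic to $j\gamma$ in $Z'$. Lemma \ref{le:rates} now shows that the numbers of Definition \ref{def:adm} satisfy $a_i\le\bar a_i$ and $b_i\le\bar b_i$. Hence $a_ib_i\le C$.

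It remains to show $p\le C$. Let $\gamma'$ be a fast loop in a piece of $M'$ of rate $>C$. By Lemma \ref{le:rates} for $h^{-1}$, the loop $j'\gamma'$ is a fast loop in some $Z_i$. Its rate exceeds $C$ by hypothesis, so $\gamma'$ is homotopic in $Z'$ to $jj'\gamma'$, and hence into $V_i$. The piece lies in $\{q'\ge s_i\}$, so by Lemma \ref{le:leaves}\,(2) it lies in $V_i$. Thus $C(\phi)\le C$.

This completes the proof of Theorem \ref{th:main}. Together with Lemma \ref{le:admissible}, it also proves the last sentence of Theorem \ref{th:all}.\qed

\section{Arbitrary exponents}\label{sec:all}

We now drop the assumption on $C$ and construct a $C^3$-matching with the constant functions $a=C$ and $b=C^2$. Lemma \ref{le:rates} applied to $h^{-1}$ shows:
\begin{equation}\label{eq:deep}
\text{a fast loop of $X'$ of rate $>C^2$ is homotopic in $Z'$ to $j\gamma$, with $\gamma\subset N$.}
\end{equation}
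If $N$ is empty we get $\qmax(X)\le C$ and $\qmax(X')\le C^2$, so any diffeomorphism of the links will do.

Otherwise, Corollary \ref{cor:injective} and (P4) allow us to apply Proposition \ref{prop:straight}. Collapse the collars and identify $M$ with $M'$ by the resulting diffeomorphism. Then $N=M_{>C}$ lies $\pi_1$-injectively in $\Int Z'$, the inclusion is homotopic to $j$, and $\ker\zeta_*=\ker\zeta'_*$ on $N$. By Lemma \ref{le:rates},
\begin{equation}\label{eq:ratio}
C^{-1}\le q'(\gamma)/q(\gamma)\le C\quad\text{for every fast loop $\gamma$ in }N.
\end{equation}

The decomposition tori of $X$ in $N$ are incompressible in $Z'$. By (P3) we can isotope them off the decomposition tori of $X'$ \cite{NS}, and we take $\zeta'$ transverse to both families. Let $F'$ be a fiber of $\zeta'$.

\begin{lemma}\label{le:gap}
No component of $F'\setminus\Int N$ is an annulus with both boundary circles in $\partial N$.
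\end{lemma}
\begin{proof}
Suppose there is one. Orient its boundary circles $c_1,c_2$ as part of the boundary of $F'\cap N$. Then $c_1$ is homotopic to $c_2^{-1}$ in $Z'$, hence in $N$ by Corollary \ref{cor:injective}. So $c_1$ is homotopic in $F'\cap N$ to the inverse of a translate of $c_2$ under the monodromy. The monodromy preserves orientation, so these two circles bound an annular component of $F'\cap N$. The translates of the two annuli then form a closed surface in $F'$. This is impossible, since every component of $F'$ has boundary.
\end{proof}

The two families of tori cut $Z'$ into \emph{cells}. On each cell $q'$ is constant, and so is $q$ if the cell lies in $N$. Let $Q$ be a cell other than $T^2\times I$. Let $\gamma_Q$ be a non-peripheral loop in its fiber, or a core circle if the fiber consists of annuli. By Remark \ref{rem:rates}, $q'(\gamma_Q)$ is the value of $q'$ on $Q$, and similarly for $q$ if $Q\subset N$.

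If $Q\subset N$, then (M2) holds on $Q$ by \eqref{eq:ratio}. If not, $\gamma_Q$ is not homotopic into $N$. This is clear for a non-peripheral loop, and for a twisted $I$-bundle it follows from Lemma \ref{le:gap}. So $q'\le C^2$ on $Q$ by \eqref{eq:deep}.

It remains to arrange the tori within each class of parallel tori of $Z'$. Such a class spans a product $P=T^2\times I$, which we extend slightly into the adjacent cells of $Z'$. Let $c$ be its fiber circle. If $P$ does not meet $N$, then $c$ is not homotopic into $N$, so $q'\le q'(c)\le C^2$ on $P$.

If $P$ meets $N$, then $P\cap N$ is connected by Lemma \ref{le:gap}. By (P2) and Remark \ref{rem:rates}, $q$ takes its maximum $q(c)$ on a subinterval of $P\cap N$, and the family of $X$ has at most one torus on each side of this subinterval. The same holds for $q'$ on $P$, with maximum $q'(c)$. Slide the tori of $X$ so that the two subintervals overlap, and so that tori of the two families on the same side coincide.

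On the overlap, which lies in $N$, the values are $(q(c),q'(c))$. These satisfy (M2) by \eqref{eq:ratio}. The rest of $P$ now belongs to the adjacent cells, which we have already treated. Finally, $q\le C$ outside $N$, and $q'=1$ outside $Z'$. So (M1)--(M3) hold, and Theorem \ref{th:all} is proved.\qed

\section{Examples}\label{sec:examples}

\begin{example}[Pointed curves]
Let $\Sigma$ be a smooth projective curve of genus $\ge2$ and $p\in\Sigma$. Let $X$ be the normal germ defined by the graded ring $\bigoplus_nH^0(\Sigma,np)$. Its link is the circle bundle of Euler number $-1$ over $\Sigma$. The ring is generated by the constant section $z$ in degree $1$ and by finitely many elements $z^nf_n$, where $f_n$ has a single pole, of order $n$ at $p$. Let $k\ge2$ be the least such order.

Outside a disk about $p$ the metric is equivalent to $|dz|^2+\sum|z|^{2n}|df_n|^2$. This gives a piece of rate $k$. The zeros of $df_k$ contribute only disk pieces, which are absorbed by \cite[Lemma 13.1]{BNP}.

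Near $p$, take a coordinate $v$ with $f_k=v^{-k}$ and put $y=z/v$. The metric there is equivalent to $|dz|^2+|d(y^k)|^2$. It consists of a collar from rate $k$ to rate $1$, and of the cone $\{|z|\le|y|^k\}$ on a solid torus. So $X$ has one thick piece and one thin piece, the latter of rate $k$ and fibered by $z/|z|$.

Take two pointed curves of the same genus, with least pole orders $k\le l$. A bundle isomorphism respecting $z$ is admissible, and every admissible map has distortion $l/k<l$. By Theorem \ref{th:main}, the germs are $(\alpha,\beta)$-homeomorphic if and only if
$$\alpha\beta\le k/l .$$
In genus $2$, a Weierstrass point and an ordinary point give the bound $2/3$.
\end{example}

\begin{example}[Brian\c con--Speder family]\label{ex:BS}
Let $X_t$ be the germ
$$x^5+z^{15}+y^7z+txy^6=0.$$
Its data are computed in \cite[Section 15]{BNP}. The link is a Seifert manifold with one exceptional fiber, independent of $t$. There is a single thin piece $Z_t$, of rate $2$, and $\zeta$ has degree one on its Seifert fibers. For $t=0$ this piece is the complement of a fibered neighborhood of the exceptional fiber. For $t\ne0$ one also removes neighborhoods of two regular fibers.

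Fix $t\ne0$. Since $Z_0$ and $Z_t$ are not homeomorphic, there is no admissible map. By Theorem \ref{th:main}, there is no $(\alpha,\beta)$-homeomorphism $X_0\to X_t$ with $\alpha\beta>1/2$.

On the other hand, we can identify the links so that the thick piece of $X_0$ contains the three thick pieces of $X_t$. Then $Z_0=\Sigma_0\times S^1$ lies in $Z_t$, where the surface $\Sigma_0$ has one boundary circle. On $Z_0$ the classes of the two fibrations differ by an element of $H^1(\Sigma_0;\Z)$. We remove this difference by a rotation along the Seifert fibers supported in $\Int Z_0$. Now $N=Z_0$, $a=1$ and $b=2$ give a $2$-matching.

Hence $X_0$ and $X_t$ are $(\alpha,\beta)$-homeomorphic if and only if $\alpha\beta\le1/2$. In particular, the best common H\"older exponent for a homeomorphism and its inverse is $1/\sqrt2$, and it is attained. This also shows that the strict inequality in Theorem \ref{th:main}\,(2) cannot be weakened.
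\end{example}

\end{document}
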